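\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs,xspace}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Observation,sibling=theorem]{observation}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Remark,sibling=theorem,style=definition]{remark}

\newcommand{\ucenter}{\textsc{Ulam Metric $k$-Center}\xspace}
\newcommand{\umedian}{\textsc{Ulam Metric $k$-Median}\xspace}
\newcommand{\pcover}{\textsc{Pattern Cover}\xspace}
\newcommand{\dist}{\mathrm{dist}_U}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.95\textwidth}{#1\\[2pt]
\textit{Input:} #2\\ \textit{Task:} #3}}\end{center}}

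\title{Clustering under the Ulam Metric:\\ Faster Algorithms and Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ulam distance between two rankings is the least number of items that must be relocated to turn one into the other. The Ulam $k$-center problem asks whether $m$ permutations of length $n$ can be covered by $k$ balls of radius $d$. Bai, Fomin, Golovach, More, and Wietheger solved it in $2^{\Oh(d^2k(d+k))}\cdot mn^{1+o(1)}$ time and asked whether a dependence of $d^{\Oh(d)}$ is possible for a single center.

We give a deterministic algorithm with running time $(kd)^{\Oh(kd)}\cdot mn$, which answers their question. Under the $N\times N$ Clique Hypothesis, the exponent $kd\log(kd)$ is optimal up to a constant factor whenever $d=\Omega(\log k)$. Under the Satisfiability Hypothesis, it is optimal up to a factor of $(kd)^{o(1)}$ however $k$ and $d$ are related. The first lower bound cannot extend to all radii, because for every fixed $d$ we obtain a dependence of $k^{o(k)}$.

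For the Ulam $k$-median problem with total distance $d$, we lower the dependence from $(kd)^{\Oh(d)}$ to $2^{\Oh(d)}(1+k/d)^d$. For a single median this is single-exponential, and it becomes subexponential given the recently announced subexponential algorithms for 3-SAT. This answers the second question of Bai et al.
\end{abstract}

\section{Introduction}

Rank aggregation summarizes many rankings of the same items by one ranking, or by a few. A \emph{center} keeps the largest distance to an input ranking small, and a \emph{median} keeps the total distance small. Under the Ulam metric, relocating an item costs one unit, however far the item travels.

Both aggregation problems are NP-hard under this metric~\cite{BBGH,FGHK}. Azgor et al.~\cite{Azgor} recently showed that they are hard to approximate within a factor below $35/34$, even for four input permutations. For approximation algorithms we refer to~\cite{CDN,CDK,CGJ}.

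Exact parameterized algorithms were first given by Bai, Fomin, Golovach, More, and Wietheger~\cite{Bai}. They proved that the clustering versions of both problems are fixed-parameter tractable in the number $k$ of clusters and the distance budget $d$. To our knowledge, their running times are the best known. For one center, their dependence on $d$ is $2^{\Oh(d^3)}$, whereas the Hamming analogue \textsc{Closest String} needs only $d^{\Oh(d)}$~\cite{GNR}. (The Hamming problem with several centers is studied in~\cite{AFRS}.) Bai et al.\ asked whether this gap can be closed. They also asked whether one median can be found in single-exponential, or even subexponential, time. Both are cases of the following question.
\begin{quote}
\textit{What is the right dependence on $k$ and $d$ for clustering under the Ulam metric?}
\end{quote}

The basis for lower bounds has changed since~\cite{Bai} appeared. In October 2026, OpenAI~\cite{OpenAI} and Anthropic~\cite{Anthropic} announced refutations of the Exponential Time Hypothesis (ETH). We therefore use two assumptions that these algorithms are not known to affect (see~\cite{MIT}). One is the Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{SH}, and the other is Szeider's $N\times N$ Clique Hypothesis~\cite{Szeider}. Both are stated in Section~\ref{sec:prelim}.

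\subsection{Definitions and Main Results}

We write $\dist$ for the Ulam distance and study the two problems of~\cite{Bai}. In both, the solution may use permutations outside the input.

\problem{\ucenter}{A set $\Pi$ of $m$ permutations of an $n$-element alphabet $\Sigma$, and integers $k,d\ge1$.}{Is there a set $S$ of at most $k$ permutations with $\min_{\sigma\in S}\dist(\pi,\sigma)\le d$ for all $\pi\in\Pi$?}

\problem{\umedian}{A multiset $\Pi$ of $m$ permutations of an $n$-element alphabet $\Sigma$, and integers $k,d\ge1$.}{Is there a set $S$ of at most $k$ permutations with $\sum_{\pi\in\Pi}\min_{\sigma\in S}\dist(\pi,\sigma)\le d$?}

Table~\ref{tab:results} compares our bounds with the earlier ones. All our algorithms are deterministic. For \ucenter we determine the exponent up to a constant factor when $d=\Omega(\log k)$. For smaller radii we determine it only up to a factor of $(kd)^{o(1)}$.

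\begin{table}[h]
\centering\small
\caption{Dependence on $k$ and $d$. The lower bounds assume the $N\times N$ Clique Hypothesis ($*$) or SH ($\dagger$). The earlier bound for fixed $d$ is what the recurrence in~\cite{Bai} yields.}
\label{tab:results}
\medskip
\begin{tabular}{llll}
\toprule
Problem & Bai et al.~\cite{Bai} & This work & Ruled out (Thm.~\ref{thm:lower})\\
\midrule
$k$-center & $2^{\Oh(d^2k(d+k))}$ & $(kd)^{\Oh(kd)}$ (Thm.~\ref{thm:center}) & $(kd)^{o(kd)}$ for $d=\Omega(\log k)$ ($*$)\\
 & & & $2^{(kd)^{1-\eps}}$ in every regime ($\dagger$)\\
$1$-center & $2^{\Oh(d^3)}$ & $d^{\Oh(d)}$ (Thm.~\ref{thm:center}) & $d^{o(d)}$ ($*$)\\
$k$-center, fixed $d$ & $k^{\Oh(k)}$ & $k^{o(k)}$ (Thm.~\ref{thm:fixed}) & $2^{k^{1-\eps}}$ ($\dagger$)\\
$k$-median & $(kd)^{\Oh(d)}$ & $2^{\Oh(d)}(1+k/d)^d$ (Thm.~\ref{thm:median}) & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contributions and Techniques for \ucenter}

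Our main algorithm is the following.

\begin{restatable}{theorem}{thmcenter}\label{thm:center}
There is a constant $C$ such that \ucenter can be solved in $\Oh\big((Ckd^2)^{kd}\cdot mn\big)$ time. In particular, the case $k=1$ can be solved in $d^{\Oh(d)}\cdot mn$ time.
\end{restatable}

We keep the outer search of Bai et al., which goes back to Gramm, Niedermeier, and Rossmanith~\cite{GNR}. An uncovered input permutation serves as a \emph{guide} and suggests a list of moves, one of which brings a \emph{candidate} closer to the true center. Bai et al.\ obtain a list of length $2^{\Oh(d^2)}\log n$ by random separation. We show that $12d^2$ moves suffice, which is optimal up to a constant factor. Patience sorting finds $2d+2$ symbols, one of which is misplaced in the candidate but not in the guide. The position of this symbol in the guide then gives its destination up to an error smaller than $2d$.

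A lower bound for $k=1$ says nothing about the role of $k$, so we prove lower bounds for prescribed relations between the two parameters. A \emph{regime} is a pair of positive integer functions $k(t),d(t)$, computable in time polynomial in $t$, with $k(t)d(t)=\Theta(t)$. An instance belongs to the regime if $(k,d)=(k(t),d(t))$ for some $t$. Examples are $k=1$, $d=1$, $k=d$, and $d=\lceil\log_2 k\rceil$.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Restrict \ucenter to any regime.
\begin{enumerate}
\item[(i)] If $d=\Omega(\log k)$ in the regime, then there is no $(kd)^{o(kd)}\cdot(mn)^{\Oh(1)}$-time algorithm unless the $N\times N$ Clique Hypothesis fails.
\item[(ii)] For every $\eps>0$, there is no $2^{\Oh((kd)^{1-\eps})}\cdot(mn)^{\Oh(1)}$-time algorithm unless SH fails.
\end{enumerate}
\end{restatable}

Taking $d=\Theta(\log k)$ in part (i) rules out $d^{\Oh(kd)}$, which one might have hoped for in view of the case $k=1$. Our reduction stores $\Omega(d)$ variables in each center. The value of a variable records \emph{which} center holds it, and where. Like Lokshtanov, Marx, and Saurabh~\cite{LMS}, we express ``not here'' as ``somewhere else''. The difficulty is to say ``in some other center'' within distance $d$. For this we label the centers by paths in a tree of depth $\Oh(\log k)$.

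Theorems~\ref{thm:center} and~\ref{thm:lower} suggest that $(kd)^{\Theta(kd)}$ might be the answer in every regime. This is false.

\begin{restatable}{theorem}{thmfixed}\label{thm:fixed}
For every fixed $d$ there is $\gamma>0$ such that \ucenter with radius $d$ can be solved in $2^{\Oh(k(\log k)^{1-\gamma})}\cdot(mn)^{\Oh(1)}$ time. The hidden constants depend on $d$.
\end{restatable}

This algorithm never guesses the cluster of a guide. It collects constraints on the centers, replaces large sunflowers of constraints by their cores, and finishes by dynamic programming. An entropy argument shows that the number of possible cores is almost linear, so guessing the right ones is cheap.

\subsection{Contributions and Techniques for \umedian}

\begin{restatable}{theorem}{thmmedian}\label{thm:median}
Up to factors polynomial in $mn$, \umedian can be solved
\begin{enumerate}
\item[(i)] in $2^{\Oh(d\log(2m)/m)}$ time if $k=1$;
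\item[(ii)] in $2^{\Oh(d)}(1+k/d)^d\le 2^{\Oh(k+d)}$ time in general;
\item[(iii)] in $2^{\eps d}$ time for every fixed $\eps>0$ if $k=1$, provided that 3-SAT on $N$ variables can be solved in $2^{o(N)}$ time.
\end{enumerate}
\end{restatable}

The kernel of Bai et al.\ shortens the substrings common to all input permutations. We show that for one median there are only $\Oh(d)$ maximal such substrings, and that they can be treated as single symbols. Some input permutation differs from the median in at most $d/m$ of them, and each of these can be described with $\Oh(\log(2m))$ bits on average. Part (iii) is our only result that uses the announced refutations of ETH.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
We write $[n]=\{1,\dots,n\}$, and logarithms are binary unless a base is given. A \emph{word} over $\Sigma$ is a sequence of distinct symbols, so a permutation is a word of length $n$. The position of $x$ in $\pi$ is $\pos_\pi(x)$, and $\LCS$ denotes the length of a longest common subsequence. For a word $z$, let $E(z)$ be the set of ordered pairs of consecutive symbols of $z$. Inserting or deleting one symbol changes $E(z)$ by at most three pairs. We use the bound $\sum_{r\le t}\binom Nr\le(eN/t)^t$ for real $0<t\le N$. Running times refer to the word RAM with $\Sigma=[n]$, and we may assume $k\le m$ and $d\le mn$.

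\paragraph{Ulam distance.}
A \emph{move} deletes a symbol and reinserts it anywhere. It destroys at most three pairs of $E(\pi)$. A set $A\subseteq\Sigma$ is a \emph{moved set} for $\pi$ and $\sigma$ if the two permutations order $\Sigma\setminus A$ in the same way. The distance $\dist(\pi,\sigma)=n-\LCS(\pi,\sigma)$ is the least size of a moved set, and also the least number of moves turning $\pi$ into $\sigma$.

\begin{observation}\label{obs:basic}
Let $A$ be a moved set for $\pi$ and $\sigma$.
\begin{enumerate}
\item[(a)] If $x\notin A$, then $|\pos_\pi(x)-\pos_\sigma(x)|\le|A|$.
\item[(b)] If $x\in A$, then $x$ can be moved in $\pi$ so that $A\setminus\{x\}$ is a moved set for the result and $\sigma$.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), the same symbols of $\Sigma\setminus A$ precede $x$ in both permutations. For (b), put $x$ directly behind the last symbol of $\Sigma\setminus A$ that precedes it in $\sigma$, or at the front if there is none.
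\end{proof}

\paragraph{Hypotheses.}
SH is equivalent to the statement that, for every $\eps>0$, 3-SAT with $M$ clauses has no $2^{\Oh(M^{1-\eps})}$-time algorithm~\cite[Section~2]{MIT}. In a graph on $[N]\times[N]$, the vertex $(u,s)$ lies in row $u$ and column $s$. A \emph{row clique} is a clique with one vertex in each row. It is a \emph{permutation clique} if it also has one vertex in each column. The $N\times N$ Clique Hypothesis~\cite{Szeider} states that the existence of a row clique cannot be decided in $2^{o(N\log N)}$ time.

\paragraph{Sunflowers and entropy.}
We use the Erd\H{o}s--Rado lemma~\cite{ER} in the following form. Among more than $(w+1)!\,s^{w+1}$ sets of size at most $w$, not necessarily distinct, there are $s$ whose pairwise intersections all equal the same set. (Pad each set to size $w+1$ with private elements.) We also use Shearer's inequality~\cite{CGFS}. If $Q$ and $J$ are independent random subsets of a finite set, and $J$ contains each element with probability at least $p$, then $H(Q\cap J\mid J)\ge p\,H(Q)$.

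\section{The Complexity of \ucenter}

We prove Theorems~\ref{thm:center}, \ref{thm:lower}, and~\ref{thm:fixed} in this order. The three subsections are independent of each other.

\subsection{A Faster Algorithm for the Parameter $k+d$}

The first lemma gives a small certificate that two permutations are far apart.

\begin{lemma}\label{lem:certificate}
Given permutations $\pi_c$ and $\pi_g$, in $\Oh(dn)$ time we can either conclude that $\dist(\pi_c,\pi_g)\le d$, or find a set $Z$ of at most $2d+2$ symbols such that every moved set for $\pi_c$ and $\pi_g$ contains at least $d+1$ symbols of $Z$.
\end{lemma}
\begin{proof}
Rename the symbols so that $\pi_c=1\,2\cdots n$, and run patience sorting on $\pi_g$. That is, read $\pi_g$ from left to right and put each symbol on the leftmost pile whose top is larger. If there is no such pile, open a new one on the right. It is well known that the tops increase from left to right, that each pile is a decreasing subsequence, and that the final number of piles is the length of a longest increasing subsequence~\cite{AD}.

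We stop as soon as $d+1$ symbols have been put on existing piles. One comparison with the last top detects whether a symbol opens a pile, so the total time is $\Oh(dn)$. If we never stop, there are at least $n-d$ piles, and so $\dist(\pi_c,\pi_g)\le d$.

Otherwise, let $Z$ be the union of the piles with at least two symbols, and let $t\le d+1$ be their number. Then $|Z|=d+1+t$. A common subsequence of $\pi_c$ and $\pi_g$ contains at most one symbol of each pile, so it omits at least $d+1$ symbols of $Z$.
\end{proof}

The next lemma replaces the central lemma of~\cite{Bai}.

\begin{lemma}\label{lem:progress}
Given $\pi_c$ and $\pi_g$ with $\dist(\pi_c,\pi_g)>d$, in $\Oh(d^2n)$ time we can compute a set $P$ of at most $12d^2$ permutations with the following property. For every $\sigma$ within distance $d$ of both $\pi_c$ and $\pi_g$, some $\tilde\pi\in P$ satisfies $\dist(\tilde\pi,\sigma)\le\dist(\pi_c,\sigma)-1$.
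\end{lemma}
\begin{proof}
Take $Z$ from Lemma~\ref{lem:certificate}. For every $x\in Z$ and every $j\in[n]$ with $|j-\pos_{\pi_g}(x)|\le 2d-1$, add to $P$ the permutation obtained from $\pi_c$ by moving $x$ to position $j$. Then $|P|\le(2d+2)(4d-1)\le12d^2$.

Fix $\sigma$. Let $A_c$ be a smallest moved set for $\pi_c$ and $\sigma$, and let $A_g$ be one for $\pi_g$ and $\sigma$. Their union is a moved set for $\pi_c$ and $\pi_g$, so it contains at least $d+1$ symbols of $Z$. Since $|A_g|\le d$, there is a symbol $x\in Z\cap(A_c\setminus A_g)$.

By Observation~\ref{obs:basic}(b), moving $x$ in $\pi_c$ gives a permutation $\tilde\pi$ such that $A_c\setminus\{x\}$ is a moved set for $\tilde\pi$ and $\sigma$. Thus $\dist(\tilde\pi,\sigma)\le\dist(\pi_c,\sigma)-1$. Applying Observation~\ref{obs:basic}(a) twice gives
\[
|\pos_{\tilde\pi}(x)-\pos_{\pi_g}(x)|\le|\pos_{\tilde\pi}(x)-\pos_\sigma(x)|+|\pos_\sigma(x)-\pos_{\pi_g}(x)|\le(d-1)+d.
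\]
Hence $\tilde\pi\in P$.
\end{proof}

\begin{remark}
No list of $o(d^2)$ single moves has this property. Let $d=2t-1$, $X=x_1\cdots x_t$, and $Y=y_1\cdots y_t$. Let $W$ and $W_{ij}$, for $i,j\in[t]$, be words of $2t+1$ new symbols each, and let $U$ be the concatenation of all $W_{ij}$. Put $\pi_c=XWYU$ and $\pi_g=WXUY$. Every symbol of $X$ and $Y$ jumps over at least $2t+1$ symbols, so $\dist(\pi_c,\pi_g)=2t>d$.

Obtain $\sigma_{ij}$ from $\pi_c$ by moving $x_i$ directly behind $y_j$ and the rest of $X$ directly behind $W_{ij}$. Keeping $Wx_iU$ shows that $\dist(\pi_g,\sigma_{ij})\le d$. The symbols of $X$ form the only moved set of size at most $t$ for $\pi_c$ and $\sigma_{ij}$. So a move that brings $\pi_c$ closer to $\sigma_{ij}$ puts $x_i$ directly behind $y_j$, or a symbol of $X$ directly behind $W_{ij}$. Either move determines $(i,j)$, so $t^2=(d+1)^2/4$ moves are needed.
\end{remark}

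\thmcenter*
\begin{proof}
We use the search of~\cite{Bai}. A node of the search tree holds candidates $\sigma_1,\dots,\sigma_s$ with $s\le k$ and budgets $b_1,\dots,b_s\in\{0,\dots,d\}$. The root has $s=0$. If every permutation of $\Pi$ is within distance $d$ of a candidate, we accept. Otherwise we pick a guide $\pi_g\in\Pi$ at distance more than $d$ from all candidates and create the following children.
\begin{enumerate}
\item[(a)] If $s<k$, add $\pi_g$ as a new candidate with budget $d$.
\item[(b)] For each $i$ with $b_i>0$, apply Lemma~\ref{lem:progress} to $\sigma_i$ and $\pi_g$. For each $\tilde\pi\in P$, replace $\sigma_i$ by $\tilde\pi$ and decrease $b_i$ by one.
\end{enumerate}

The algorithm accepts only when it has found a solution. Conversely, let $S^*$ be a solution. Call a node \emph{good} if there are distinct $\sigma_1^*,\dots,\sigma_s^*\in S^*$ with $\dist(\sigma_i,\sigma_i^*)\le b_i$ for all $i$. The root is good. At a good node that does not accept, the guide is within distance $d$ of some $\sigma^*\in S^*$. If $\sigma^*$ is none of the $\sigma_i^*$, then $s<k$ and the child of type (a) is good. If $\sigma^*=\sigma_i^*$, then $\sigma_i\ne\sigma_i^*$, so $b_i>0$, and Lemma~\ref{lem:progress} gives a good child of type (b). The tree is finite, so some node accepts.

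A path from the root has at most $k$ steps of type (a) and at most $kd$ steps of type (b). The number of nodes is therefore at most
\[
\sum_{p\le k}\ \sum_{q\le kd}\binom{p+q}{p}(12kd^2)^q\le(k+1)(kd+1)\,(48kd^2)^{kd}.
\]
By Lemmas~\ref{lem:certificate} and~\ref{lem:progress}, each node takes $\Oh(kd^2mn)$ time. A larger constant $C$ absorbs the factors polynomial in $kd$.
\end{proof}

\subsection{Lower Bounds in Terms of $kd$}

We reduce through a problem on strings, in which letters may repeat. A \emph{pattern} of length $\ell$ over an alphabet $\Lambda$ is a string in $(\Lambda\cup\{\star\})^\ell$ together with a \emph{threshold} $\theta\in\{0,\dots,\ell\}$. A string in $\Lambda^\ell$ \emph{satisfies} the pattern if the two agree in at least $\theta$ coordinates. A star agrees with nothing.

\problem{\pcover}{Patterns of length $\ell$ over $\Lambda$, and an integer $k$.}{Are there $k$ strings in $\Lambda^\ell$ such that every pattern is satisfied by one of them?}

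Bai et al.\ embed binary strings into permutations. That cannot give a superexponential lower bound, since binary \textsc{Closest String} is solvable with dependence $2^{\Oh(d)}$~\cite{MS}. To handle large alphabets, we encode a letter by the position of a symbol among long blocks, as they do in their hardness proof for the median.

\begin{lemma}\label{lem:embed}
Given an instance of \pcover and an integer $d\ge\ell$, we can construct an equivalent instance of \ucenter with the same $k$ and radius $d$. The time is polynomial in $k$, $d$, and the size of the instance.
\end{lemma}
\begin{proof}
We first remove the thresholds. Append $d$ coordinates. A pattern with threshold $\theta$ gets stars in $d-\ell+\theta$ of them and a fixed letter $a_0$ in the others. A string with at most $d$ mismatches to the longer pattern satisfies the original pattern on its first $\ell$ coordinates. Conversely, a satisfying string, extended by copies of $a_0$, has at most $d$ mismatches.

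Next we remove the stars. Replace each pattern by $k(\ell+d)+1$ copies, and in each copy replace the stars by a new letter private to that copy. Any $k$ strings avoid the private letter of some copy, so covering all copies is no easier than covering the pattern. New letters in the $k$ strings never agree with the pattern and can be replaced by $a_0$. It remains to cover a set of strings in $[q]^L$, for some $q$ and $L=\ell+d$, by $k$ Hamming balls of radius $d$.

For each $i\in[L]$, create a symbol $t_i$ and words $W_{i,1},\dots,W_{i,q}$ of $2d+1$ new symbols each. For $s\in[q]^L$, let $f(s)$ list all words $W_{i,a}$ in lexicographic order of $(i,a)$, with $t_i$ inserted directly before $W_{i,s_i}$. The instance consists of the images of the strings to be covered. The Ulam distance of $f(s)$ and $f(s')$ is at most the Hamming distance of $s$ and $s'$. So a cover by Hamming balls gives a cover by Ulam balls.

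Conversely, let $\sigma$ be within distance $d$ of $f(s)$ for all $s$ in some set $\mathcal C$, with moved sets $A_s$ of size at most $d$. Suppose that $t_i\notin A_s\cup A_{s'}$ and $s_i<s'_i$. Some symbol of $W_{i,s_i}$ lies outside $A_s\cup A_{s'}$. It follows $t_i$ in $f(s)$ and precedes $t_i$ in $f(s')$, which is impossible because both orders must hold in $\sigma$. Hence there is a string $c$ with $c_i=s_i$ whenever $s\in\mathcal C$ and $t_i\notin A_s$. It has Hamming distance at most $|A_s|\le d$ from each $s\in\mathcal C$.
\end{proof}

We now give the main construction. For $B=2$, its labels form a $1$-cross-intersecting set pair system in the sense of~\cite{FGK}.

\begin{lemma}\label{lem:clique}
Fix an integer $B\ge2$. Let $d\ge\max\{4\log_Bk,\,8B\}$, and let $G$ be a graph on $[N']\times[N']$ with $2\le N'\le kd/(32B^3)$. In time polynomial in $kd$, we can construct an instance of \ucenter with $k$ centers and radius $d$ such that the answer is yes if $G$ has a permutation clique, and no if $G$ has no row clique.
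\end{lemma}
\begin{proof}
By Lemma~\ref{lem:embed}, it suffices to build an instance of \pcover with $\ell\le d$. Put $D=\lfloor d/(8B)\rfloor\ge d/(16B)$. Assume first that $k\ge2B$, and let $h=B^b$ be the largest power of $B$ with $2Bh\le k$. Then $N:=hD\ge kd/(32B^3)\ge N'$.

We pad $G$ to a graph on $[N]\times[N]$. The vertices $(u,u)$ with $u>N'$ are adjacent to each other and to all old vertices, and all other new vertices are isolated. A permutation clique of the old graph extends to one of the new graph, and a row clique of the new graph restricts to one of the old graph. We also delete all edges inside rows. Finally, we identify the $N$ columns with the pairs $(i,a)$, where $i=i_1\cdots i_b\in\mathbb Z_B^b$ and $a\in[D]$.

\emph{Coordinates.} There is one \emph{name} coordinate, and the others form a left and a right \emph{side}. Each side has \emph{label} coordinates $0,\dots,b$. For each $c\in\mathbb Z_B$, it also has $D$ \emph{data} coordinates of \emph{group} $c$. Thus
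\[
\ell=1+2(b+1+BD)\le3+d/2+d/4\le d.
\]
The letters are the rows $u\in[N]$, the sequences over $\mathbb Z_B$ of length at most $b$, a blank, and $k$ names. There are three kinds of patterns.

\emph{Anchors.} There are $k$ anchors. Each has its own name in the name coordinate, and its threshold is its number of entries other than stars. For each side, each $c\in\mathbb Z_B$, and each $i\in\mathbb Z_B^b$, there is an anchor $(c,i)$ with the following entries on that side.
\begin{itemize}
\item It has stars in the data coordinates of group $c$.
\item If $c=0$, it has the empty sequence in label coordinate $0$.
\item If $c\ne0$, it has $i_1\cdots i_{j-1}(i_j+c)$ in label coordinate $j$, for each $j\in[b]$.
\end{itemize}
All its other entries on both sides are blank. The remaining $k-2Bh$ anchors are blank on both sides.

\emph{Placements.} For each side, group, and row $u$, there is a pattern with threshold $1$. It has $u$ in the $D$ data coordinates of this group and side, and stars elsewhere.

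\emph{Conflicts.} The \emph{test} of a vertex $(u,(i,a))$ fills one side as follows. Label coordinate $j$ holds $i_1\cdots i_j$, for $0\le j\le b$. Every data coordinate holds $u$, except that the $a$th coordinate of group $0$ holds a star. For every ordered pair of distinct nonadjacent vertices, there is a pattern with threshold $2$. It has the test of the first vertex on the left, the test of the second on the right, and a star as its name.

\emph{Completeness.} Let $\{(u,\varphi(u)):u\in[N]\}$ be a permutation clique. Turn each anchor $(c,i)$ into a string by writing $u$ on its $a$th star, where $\varphi(u)=(i,a)$. Together with the remaining anchors, these strings satisfy all anchors and placements. In a conflict pattern, one of the two vertices lies outside the clique. Say it is $(u,(i,a))$, and let $\varphi(u)=(i',a')\ne(i,a)$. We look at the strings of the side on which this vertex is tested.

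If $a'\ne a$, then the string $(0,i')$ agrees with the test in label coordinate $0$ and in a data coordinate. If $i'\ne i$, let $j$ be the first position in which they differ, and let $c=i_j-i'_j\ne0$. Then the string $(c,i')$ agrees with the test in label coordinate $j$ and in a data coordinate.

\emph{Soundness.} Suppose that $k$ strings satisfy all patterns. As the names differ, each string satisfies exactly one anchor. So the data coordinates of a given group and side are blank in all but $h$ strings, which leaves $hD=N$ free entries. By the placements, every row occurs exactly once among these entries.

A string agrees with a test in at most one label coordinate. This is clear for group $0$. For a string $(c,i')$ with $c\ne0$, agreement in coordinate $j$ means that $j$ is the first position in which $i'$ differs from the tested $i$. A string also agrees with a test in at most one data coordinate, and only if it contains the tested row.

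Fix a side and a row $u$. Let $a$ be the data coordinate in which $u$ occurs in group $0$. Exactly $B-1$ strings of the other groups contain $u$, and in each label coordinate they show at most $B-1$ sequences. We can therefore choose $i_1,\dots,i_b$ one after another so that, for every $j\in[b]$, none of these strings shows $i_1\cdots i_j$. Then every string agrees with the test of $(u,(i,a))$ on this side in at most one coordinate. Call this column $\varphi_L(u)$ or $\varphi_R(u)$, according to the side.

Every string is blank on at least one side, and tests contain no blanks. So no string would satisfy a conflict pattern for $(u,\varphi_L(u))$ and $(v,\varphi_R(v))$. Hence these two vertices are equal or adjacent, for all rows $u$ and $v$. Taking $u=v$ gives $\varphi_L=\varphi_R$, since rows contain no edges. The vertices $(u,\varphi_L(u))$ thus form a row clique.

\emph{The case $k<2B$.} Here $N:=D\ge N'$, and we pad $G$ as before. We use essentially the construction of~\cite{LMS}. Each side has only $D$ data coordinates, forming one group. There are $k-1$ anchors, blank on both sides, which occupy all strings but one. The placements force the last string to list each row once on each side, which defines bijections $\varphi_L$ and $\varphi_R$ from rows to columns. The test of $(u,a)$ has $u$ in all coordinates but the $a$th, and conflict patterns have threshold $1$. The pattern for $(u,a)$ and $(v,a')$ then fails exactly when $\varphi_L(u)=a$ and $\varphi_R(v)=a'$. Both directions follow as above.
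\end{proof}

\thmlower*
\begin{proof}
(i) Let $d(t)\ge\alpha\log k(t)$ for some $\alpha>0$ and all large $t$. Since $k(t)d(t)=\Theta(t)$, this forces $d(t)\to\infty$. With $B=\lceil2^{4/\alpha}\rceil$, the condition on $d$ in Lemma~\ref{lem:clique} therefore holds for all large $t$.

Let $G$ be a graph on $[N]\times[N]$. We guess how often a row clique uses each column; a similar step appears in~\cite{CFG}. For each of the at most $4^N$ nondecreasing maps $g\colon[N]\to[N]$, define a graph $G_g$ on $[N]\times[N]$. In it, $(u,s)$ and $(v,s')$ are adjacent if $(u,g(s))$ and $(v,g(s'))$ are adjacent in $G$. A row clique of any $G_g$ gives one of $G$. Conversely, listing the columns of a row clique of $G$ in sorted order gives a map $g$ for which $G_g$ has a permutation clique.

Choose $t=\Theta(N)$ with $k(t)d(t)\ge32B^3N$, and apply Lemma~\ref{lem:clique} to every $G_g$. An algorithm as in the statement then decides whether $G$ has a row clique in $4^N\cdot N^{o(N)}$ time.

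(ii) Take a formula with $M$ clauses of three literals each, where $M$ is large. Choose $t=\Theta(M\log M)$ so that $k=k(t)$ and $d=d(t)$ satisfy $kd\ge C_0M\log M$, for a large constant $C_0$. We reduce the formula in polynomial time to an instance with exactly these parameters. Since $(M\log M)^{1-\eps}=\Oh(M^{1-\eps/2})$ for $0<\eps<1$, this proves the claim.

Suppose first that $d\ge\max\{4\log k,16\}$. Build a graph on $[3M]\times[3M]$ whose columns are the literal occurrences. In row $j\le M$, all vertices outside the three columns of clause $j$ are isolated. Two of the remaining vertices in different rows are adjacent, unless both lie in the first $M$ rows and their literals are complementary. A satisfying assignment gives a permutation clique, and a row clique gives a satisfying assignment. Now apply Lemma~\ref{lem:clique} with $B=2$.

Otherwise $d\le4\log k+16\le9\log M$, so $k\ge C_0M/9$. The standard reduction from 3-SAT gives an instance of \textsc{Vertex Cover} with $\Oh(M)$ vertices and edges. Subdividing each edge twice makes it triangle-free, with a budget that is still $\Oh(M)$. Adding disjoint edges raises the budget to exactly $k$. The reduction in~\cite[proof of Theorem~1]{Bai} turns a triangle-free instance with budget $k$ into an equivalent instance of \ucenter with $k$ centers and any given radius $d$. Its running time is polynomial in $d$ and the size of the graph.
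\end{proof}

\subsection{Beating $k^k$ for Constant Radius}

In this subsection $d$ is fixed, and all hidden constants may depend on it. We work with arbitrary words over $\Sigma$. Two words are \emph{neighbors} if one arises from the other by deleting a symbol. The distance in the resulting graph is
\[
\delta(x,z)=|x|+|z|-2\LCS(x,z),
\]
which equals $2\dist(x,z)$ for permutations. A neighbor $z'$ of $z$ \emph{approaches} $x$ if $\delta(z',x)<\delta(z,x)$.

\begin{definition}[Rich words]
A word $z$ is \emph{$R$-rich} in a set $X$ of words if $|z|\ge n-2d$ and there is a set $X'\subseteq X$ such that
\begin{itemize}
\item $|X'|\ge R$, and $\delta(x,z)\le2d$ for all $x\in X'$; and
\item every neighbor of $z$ approaches at most $|X'|/R$ words of $X'$.
\end{itemize}
\end{definition}

A rich word stays rich when $X$ grows. We show that the number of rich words is almost linear in $|X|$, starting with a statement about sets.

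\begin{lemma}\label{lem:cores}
Let $w\ge1$ and $a\ge4$ be integers, let $s=a^{w+1}$, and let $\mathcal F$ be a family of $M$ subsets of a finite set $U$. Call $Q\subseteq U$ a \emph{core} if there are $F_1,\dots,F_s\in\mathcal F$, not necessarily distinct, such that the symmetric differences $F_i\triangle Q$ are pairwise disjoint and have size at most $w$. Then there are at most $4M^{1+4/a}$ cores.
\end{lemma}
\begin{proof}
Let there be $T\ge1$ cores. Choose a core $Q$ uniformly at random. Independently, let $J$ contain each element of $U$ independently with probability $1-1/a$.

For a fixed core, the $s$ events $F_i\cap J=Q\cap J$ are independent, and each has probability at least $a^{-w}$. So none of them occurs with probability at most $e^{-a}\le1/a$. If one occurs, then $Q\cap J$ is one of the at most $M$ sets $F\cap J$ with $F\in\mathcal F$. Conditioning on whether one occurs, and using Shearer's inequality, we get
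\[
(1-1/a)\log T\le H(Q\cap J\mid J)\le1+\log M+(1/a)\log T.
\]
Since $1/(1-2/a)\le1+4/a\le2$, it follows that $T\le(2M)^{1+4/a}\le4M^{1+4/a}$.
\end{proof}

\begin{lemma}\label{lem:rich}
There is an integer $c=c(d)$ such that, for all integers $a\ge4$ and $R\ge a^c$, at most $4(8d+2)!\,|X|^{1+4/a}$ words are $R$-rich in $X$.
\end{lemma}
\begin{proof}
We map each rich word to a core of $\{E(x):x\in X\}$, with $w=6d$, so that each core has at most $(8d+2)!$ preimages. Lemma~\ref{lem:cores} then gives the bound.

Let $z$ be rich, as witnessed by $X'$. For $x\in X'$, the set $\Delta_x=E(x)\triangle E(z)$ has size at most $6d$. Call an ordered pair \emph{foreign} if it contains a symbol of $z$ but does not belong to $E(z)$. We claim that a foreign pair $(u,v)$ belongs to $E(x)$ for at most $3|X'|/R$ words $x\in X'$.

By left--right symmetry, assume that $u$ occurs in $z$. Let $(u,v)\in E(x)$, and let $\tau$ be a longest common subsequence of $x$ and $z$. Deleting from $z$ any symbol outside $\tau$ approaches $x$. There are three cases.
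\begin{itemize}
\item If $u$ is not in $\tau$, then deleting $u$ approaches $x$.
\item If $u$ is in $\tau$ and $v$ is not, then we delete $v$ if it occurs in $z$, and otherwise insert it directly behind $u$. Either step approaches $x$.
\item If both are in $\tau$, then they are consecutive in $\tau$ but not in $z$. So the successor of $u$ in $z$ is not in $\tau$, and deleting it approaches $x$.
\end{itemize}
These three neighbors of $z$ do not depend on $x$, which proves the claim.

Now greedily select words of $X'$ so that no foreign pair belongs to $E(x)$ for two selected words $x$. Each selection rules out at most $1+18d|X'|/R\le19d|X'|/R$ words. So we select at least $R/(19d)$ words. For $s=a^{w+1}$ and $c$ large enough, this exceeds $(w+1)!\,s^{w+1}$. By the sunflower lemma, $s$ selected words have sets $\Delta_x$ whose pairwise intersections all equal one set $K$. Put $Q=E(z)\triangle K$. For these words, the sets $E(x)\triangle Q=\Delta_x\setminus K$ are pairwise disjoint, so $Q$ is a core.

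The set $K$ contains no foreign pair. Hence $Q$ arises from $E(z)$ by removing at most $6d$ pairs and adding pairs of symbols that are both missing from $z$. View $Q$ as a digraph on $\Sigma$. Its weak components are at most $6d+1$ paths, which are the pieces of $z$, and at most $2d$ components on the missing symbols. So $z$ is a concatenation of some of at most $8d+1$ components of $Q$. This leaves at most $(8d+2)!$ possibilities for $z$.
\end{proof}

The algorithm manipulates constraints on the centers. An \emph{item} is a pair $(x,r)$ of a word $x$ and a \emph{level} $r\in\{0,\dots,2d\}$. A permutation $\sigma$ \emph{satisfies} it if $\delta(\sigma,x)\le r$. An item $(z,r')$ \emph{implies} $(x,r)$ if $\delta(z,x)\le r-r'$. By the triangle inequality, implication is transitive and preserves satisfaction. Our task is to find $k$ permutations that together satisfy all items $(\pi,2d)$ with $\pi\in\Pi$. The rapidly growing thresholds below are in the spirit of the sparsification lemma~\cite{IPZ}.

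\thmfixed*
\begin{proof}
Let $a\ge4$ be an integer to be chosen later, and take $c$ from Lemma~\ref{lem:rich}. Put $L_0=1$ and, for $r=1,\dots,2d$,
\[
Y_r=L_0+\dots+L_{r-1},\qquad R_r=(aY_r)^c,\qquad L_r=R_r^{\,r}.
\]
All these numbers are $a^{\Oh(1)}$. Let $V$ be the set of words within $\delta$-distance $2d$ of $\Pi$. It has polynomial size, and its words have length at least $n-2d$.

We maintain sets of words $X_0,\dots,X_{2d}$, initially empty, and call $(x,r)$ \emph{stored} if $x\in X_r$. The \emph{$r$-load} of an item is the number of stored items of level $r$ that it implies. An item $(z,r')$ with $r'<r$ is \emph{$r$-critical} if
\begin{itemize}
\item its $r$-load is exactly $R_r^{\,r-r'}$; and
\item for every neighbor $z'$ of $z$, the item $(z',r'+1)$ has $r$-load at most $R_r^{\,r-r'-1}$.
\end{itemize}
If moreover $z\in V$, then $z$ is $R_r$-rich in $X_r$. Indeed, take as $X'$ the words counted by its load. If $z'$ approaches $x\in X'$, then $(z',r'+1)$ implies $(x,r)$.

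\emph{A procedure with an oracle.} Suppose that there is a solution $S^*$. Discarding useless centers, we may assume that $S^*\subseteq V$. Call an item \emph{true} if some center in $S^*$ satisfies it. For now, assume that we may ask whether an item is true. As long as some item $(\pi,2d)$ with $\pi\in\Pi$ is not implied by a stored item, we perform the following \emph{round}.
\begin{enumerate}
\item Make $(\pi,2d)$ the current item.
\item Let $(x,r)$ be the current item. Go through the $r$-critical items that imply it, in a fixed order, skipping those already declared false. Ask of each whether it is true. We call these \emph{$r$-questions}.
\item At the first positive answer, make that item the current one and return to step~2. If there is no positive answer, store $(x,r)$ and end the round.
\end{enumerate}
The level drops with every positive answer. The current item always implies $(\pi,2d)$, so its word lies in $V$ and it is not yet stored. Thus there are at most $m$ rounds, and each takes polynomial time. This holds whether or not the answers are correct.

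\emph{Few items are stored.} With correct answers, all stored items are true. We claim that, at all times, every true item $(z,r')$ has $r$-load at most $R_r^{\,r-r'}$ for all $r>r'$, and $r'$-load at most $1$. The second bound is trivial. Suppose that storing $(x,r)$ violates the first bound for the first time, at the item $(z,r')$. Just before this step, the $r$-load of $(z,r')$ was exactly $R_r^{\,r-r'}$. The items $(z',r'+1)$ for neighbors $z'$ of $z$ are true, so they obeyed their bounds. Thus $(z,r')$ was $r$-critical. It is true and implies $(x,r)$, so step~2 would have produced a positive answer. This contradiction proves the claim.

Each stored item is implied by $(\sigma,0)$ for some $\sigma\in S^*$. Applying the claim to these items gives
\begin{equation}\label{eq:stored}
|X_r|\le kL_r\qquad\text{for all }r.
\end{equation}

\emph{Few questions are asked.} A round gives at most one positive answer to an $r$-question, and if it does, it stores an item of level less than $r$. By~\eqref{eq:stored}, at most $kY_r$ of the $r$-questions have a positive answer. The negative answers concern distinct items, whose words are $R_r$-rich in the final set $X_r$. Apply Lemma~\ref{lem:rich} with $aY_r$ in place of $a$. It bounds the total number of $r$-questions by a computable number $q_r\ge kY_r$ with
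\[
q_r\le k^{1+4/(aY_r)}\cdot a^{\Oh(1)}.
\]

\emph{Removing the oracle.} For every $r\in[2d]$, we guess which of the $r$-questions, numbered in the order in which they are asked, have a positive answer. This is a subset of $[q_r]$ of size at most $kY_r$. The logarithm of the total number of guesses is at most
\[
\sum_{r=1}^{2d}kY_r\log\frac{eq_r}{kY_r}\le\frac{8dk\log k}{a}+k\cdot a^{\Oh(1)}.
\]
For each guess we run the procedure, and abandon it if~\eqref{eq:stored} is violated. If it finishes, we test whether at most $k$ permutations from $V$ together satisfy all stored items. This is an instance of \textsc{Set Cover} with $k\cdot a^{\Oh(1)}$ elements and polynomially many sets. Dynamic programming over subsets solves it in $2^{k\cdot a^{\Oh(1)}}(mn)^{\Oh(1)}$ time. We accept if some test succeeds.

At the end of the procedure, every item $(\pi,2d)$ is implied by a stored item. So a successful test yields a solution, whatever the guess. For the correct guess, $S^*$ shows that the test succeeds.

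The running time is $2^{\Oh(k\log k/a+ka^{C'})}(mn)^{\Oh(1)}$ for a constant $C'=C'(d)$. Taking $\gamma=1/(C'+1)$ and $a=\max\{4,\lfloor(\log k)^\gamma\rfloor\}$ completes the proof.
\end{proof}

\section{The Complexity of \umedian}

We start with a single median for $\Pi=\{\pi_1,\dots,\pi_m\}$. An \emph{alignment} consists of a permutation $\sigma$ and, for each $i$, a moved set $A_i$ for $\pi_i$ and $\sigma$. Its \emph{cost} is $\sum_i|A_i|$. The minimum cost of an alignment is the optimal total distance.

\begin{lemma}\label{lem:blocks}
Let $\Sigma$ be partitioned into words, called \emph{blocks}, each of which occurs contiguously in every $\pi_i$. Then there is a minimum-cost alignment in which every block occurs contiguously in $\sigma$, every $A_i$ is a union of blocks, and no block lies in all the sets $A_i$.
\end{lemma}
\begin{proof}
Take a minimum-cost alignment and process the blocks one at a time. In a block $\beta$, choose a symbol $x$ that lies in the fewest sets $A_i$. Delete the other symbols of $\beta$ from $\sigma$, and replace $x$ by $\beta$. Add all of $\beta$ to each $A_i$ that contains $x$, and remove all of $\beta$ from the other sets $A_i$.

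In $\pi_i$ and in the new $\sigma$, every symbol of $\beta$ compares to the symbols outside $\beta$ as $x$ does. So the new sets are moved sets. By the choice of $x$, the cost does not increase. Blocks processed earlier stay contiguous.

Finally, suppose that some symbol lies in all $A_i$. By Observation~\ref{obs:basic}(b), we can move it in $\sigma$ and drop it from $A_1$. The other sets remain moved sets, which contradicts minimality.
\end{proof}

\thmmedian*
\begin{proof}
(i) Cut the input permutations at every consecutive pair outside $\bigcap_iE(\pi_i)$. This partitions $\Sigma$ into $b$ blocks as in Lemma~\ref{lem:blocks}. If the optimum is at most $d$, then some $\pi_j$ is within distance $d/m$ of an optimal median. By the triangle inequality, $\sum_i\dist(\pi_j,\pi_i)\le2d$. Each move destroys at most three pairs, so $b\le6d+1\le7d$. We reject if $b$ is larger.

Take an alignment of cost at most $d$ as in Lemma~\ref{lem:blocks}, and view $\sigma$ as a sequence of $b$ places holding blocks. Some $A_j$ consists of $r\le d/m$ blocks. We guess
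\begin{itemize}
\item the index $j$, the $r$ blocks in $A_j$, and the set of $r$ places that they occupy;
\item for each of these blocks, an index $i$ such that the block is not in $A_i$; and
\item for each of these places, the index guessed for the block in that place.
\end{itemize}
This determines $\sigma$. The blocks outside $A_j$ fill the other places in the order of $\pi_j$. The blocks with index $i$ fill the places with index $i$ in the order of $\pi_i$. The number of guesses is at most
\begin{equation}\label{eq:guesses}
m\sum_{r\le d/m}\binom{7d}{r}^2m^{2r}\le m\,(7em^2)^{2d/m}.
\end{equation}
Evaluating each guess, we find the optimum whenever it is at most $d$.

(ii) Let $U$ be the set of distinct input permutations. In a solution, the members of $U$ that are not medians form a set $U_0$ of size at most $d$. So we reject if $|U|>k+d$. Otherwise we guess $U_0$ among at most $(e(k+d)/d)^d$ sets. We take the members of $U\setminus U_0$ as medians, which leaves $k'=k-|U\setminus U_0|$ further medians, and we discard the guess if $k'<0$.

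For $T\subseteq U_0$, let $g_0(T)$ be the cost of assigning all copies of the members of $T$ to their nearest medians in $U\setminus U_0$. Let $g(T)$ be the optimal cost of one median for these copies, or $\infty$ if this exceeds $d$. By part (i), all these values can be computed in $2^{\Oh(d)}(mn)^{\Oh(1)}$ time. It remains to minimize $g_0(T_0)+g(T_1)+\dots+g(T_{k'})$ over all partitions of $U_0$ into possibly empty parts. Dynamic programming over subsets does this in $3^d(mn)^{\Oh(1)}$ time.

(iii) There is $m_0=m_0(\eps)$ such that~\eqref{eq:guesses} is at most $m\,2^{\eps d}$ for $m>m_0$. So let $m\le m_0$. Shorten every block with more than $d+1$ symbols to $d+1$ symbols. No alignment of cost at most $d$ has such a block inside some $A_i$. By Lemma~\ref{lem:blocks}, applied before and after shortening, the answer does not change. Now $n=\Oh(d^2)$.

Given sets $A_1,\dots,A_m$, draw an arc $x\to y$ of color $i$ whenever $x,y\notin A_i$ and $x$ precedes $y$ in $\pi_i$. The sets extend to an alignment exactly when this digraph is acyclic. A shortest cycle uses each color at most once. Indeed, suppose that it has arcs $x\to y$ and $x'\to y'$ of color $i$, where $x$ precedes $x'$ in $\pi_i$. Then the arc $x\to y'$ gives a shorter cycle.

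Thus it suffices to destroy all cycles of length at most $m$ in the digraph obtained for $A_1=\dots=A_m=\emptyset$. Such a cycle is destroyed exactly when, for one of its arcs, an endpoint $x$ is put into the set $A_i$ of that arc's color. This is an instance of \textsc{Hitting Set} on the pairs $(i,x)$, with budget $d$ and with $d^{\Oh(m_0)}$ sets of size at most $2m_0$. Kundu et al.~\cite[Theorem~1.1]{KPSXZ} show that if 3-SAT has a $2^{o(N)}$-time algorithm, then an instance $I$ of \textsc{Hitting Set} with bounded set size and budget $d$ can be solved in $2^{o(d)}|I|^{\Oh(1)}$ time. Here this is $2^{o(d)}$.
\end{proof}

\section{Conclusion}

Under the $N\times N$ Clique Hypothesis, the complexity of \ucenter is $(kd)^{\Theta(kd)}$ throughout the range $d=\Omega(\log k)$. For constant radius, it is unconditionally smaller.

We have not located the transition between these two cases. When $d$ is unbounded and $d=o(\log k)$, our bounds determine the exponent only up to a factor of $(kd)^{o(1)}$. Is there a $k^{o(kd)}$ algorithm in this whole range? For constant radius, can the dependence be lowered to $2^{\Oh(k)}$?

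For \umedian, some dependence on $k$ is needed, as the problem is W[1]-hard when parameterized by $d$~\cite{Bai}. We do not know whether the factor $(1+k/d)^d$ is optimal up to a constant in the exponent.

\end{document}
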